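\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{prpstn}[thrm]{Proposition}
\newtheorem{crllr}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{fact}[thrm]{Fact}
\newtheorem{rmrk}[thrm]{Remark}

\def\calA{\mathcal{A}}
\def\calB{\mathcal{B}}
\def\rank{\mathsf{rank}}
\def\inv{^{-1}}
\def\leff{\le_{\mathsf{ff}}}
\def\istep{\longrightarrow_{\mathsf{i}}}

\begin{document}

\title[On the Silva--Weil characterization of free factors]
{On a short proof of the Silva--Weil characterization of free factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{20E05, 05C25}
\keywords{free groups, free factors, Stallings graphs, folds, algorithms}

\begin{abstract}
    Silva and Weil characterized the free factors of a subgroup of a
    free group by means of vertex identifications in Stallings graphs,
    and derived a decision procedure whose exponent depends only on
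    the difference of the ranks.  Their proof, like the later one by
    Puder, rearranges a minimal sequence of extensions through a case
    analysis.  We replace this with the inspection of a single fold
    and a count of vertices and edges.  The characterization and the
    complexity bounds are recovered in full.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Since the work of Stallings \cite{Stallings}, finitely generated
subgroups of free groups have been studied through finite labeled
graphs, which can also be read as automata.  Each such subgroup $H$
has a canonical graph $\Gamma(H)$, which is easy to compute and which
displays the rank, the index and the elements of $H$.  Other
properties are harder to see on the graph.  One of them is that $H$ be
a \textit{free factor} of a subgroup $K$, written $H\leff K$, meaning
that some basis of $H$ extends to a basis of $K$.  It is sufficient
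for this that $\Gamma(H)$ embed in $\Gamma(K)$, but it is far from
necessary.

Silva and Weil \cite{SW} found the exact condition.  If $d = \rank(K)
- \rank(H)$, then $H\leff K$ precisely when one can pass from
$\Gamma(H)$ to $\Gamma(K)$ in $d$ steps, of which the first ones each
identify two vertices and the remaining ones only enlarge the graph.
There are few pairs of vertices to try, so an algorithm follows.  A
fully polynomial algorithm is now available by other means
\cite{RVW}, but the characterization has kept its interest.  In the
form given by Puder \cite{Puder} it is used in the study of word
measures, and Kapovich \cite{Kapovich} recently applied it to the
primitivity of compressed words.

The difficulty in this theorem is to show that the identifications can
be made first.  The proofs in \cite{SW} and \cite{Puder} add
generators to $H$ one at a time, and then correct the order of the
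resulting steps.  We attach all $d$ generators to $\Gamma(H)$ at once,
fold in any order, and stop as soon as $\Gamma(H)$ is no longer
embedded.  At that moment exactly two of its vertices have been
identified.  Its image has gained one independent cycle and the
ambient graph has gained none, so at most $d-1$ generators remain to
be added.  The identifications are thus found first, and nothing has
to be rearranged.

This argument is Proposition~\ref{key} below.  It uses only the
classical facts collected in Section~\ref{background}, where we also
discuss its sources.  The characterization and the complexity bounds
are deduced in Section~\ref{deciding}.  These statements are all
known: our contribution is the proof.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background}\label{background}

Let $F = F(A)$ be the free group on a finite alphabet $A$.  Words are
taken over $\tilde A = A\cup A\inv$, and a word also stands for the
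element of $F$ that it represents.  All subgroups considered are
finitely generated subgroups of $F$.  They are free, and $n$ elements
that generate a free group of rank $n$ form a basis of it
\cite[Prop.~I.3.5]{LS}.  This gives the following.

\begin{fact}\label{hopf}
    Let $d = \rank(K) - \rank(H)$.  Then $H\leff K$ if and only if
    $d\ge 0$ and $K$ is generated by $H$ and $d$ further elements.
\end{fact}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{On labeled graphs}

By a \textit{graph} we mean a finite connected directed graph, with
edges labeled in $A$ and with a base vertex $q_0$.  Loops are allowed,
and so are parallel edges, even with equal labels.  An edge from $p$
to $q$ with label $a$ can be traversed both ways, giving the two
\textit{oriented edges} $p\xrightarrow{a}q$ and
$q\xrightarrow{a\inv}p$, so paths are labeled by words.
\textit{Subgraphs} are required to be connected and to contain $q_0$.
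\textit{Morphisms} preserve the base vertex, incidence, directions and
labels, and an \textit{embedding} is a morphism that is injective on
vertices and on edges.

For a graph $\calA$, let $G(\calA)$ be the subgroup formed by the
labels of the closed paths at $q_0$, and let
$$b(\calA) = \#\{\text{edges}\} - \#\{\text{vertices}\} + 1.$$
If $T$ is a spanning tree of $\calA$, exactly $b(\calA)$ edges lie
outside $T$.  For such an edge $e$, let $c_e$ be the closed path
without backtracking that runs in $T$ from $q_0$ to the origin of $e$,
crosses $e$, and returns to $q_0$ in $T$.  Let $w_e$ be its label.
The $w_e$ generate $G(\calA)$, since the label of a closed path at
$q_0$ is the product of the $w_e^{\pm1}$ over its successive crossings
of edges outside $T$.

\begin{fact}\label{subgraph}
    If $\calB$ is a subgraph of $\calA$, then $b(\calB)\le b(\calA)$,
    and $G(\calA)$ is generated by $G(\calB)$ and $b(\calA) -
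    b(\calB)$ further elements.
\end{fact}

\begin{proof}
Extend a spanning tree of $\calB$ to a spanning tree $T$ of $\calA$.
Of the $b(\calA)$ edges $e$ outside $T$, exactly $b(\calB)$ are in
$\calB$, and the corresponding $w_e$ generate $G(\calB)$.
\end{proof}

Let $p,q$ be vertices of $\calA$.  If $w$ is a non-empty word, the
\textit{expansion} of $\calA$ by $(p,w,q)$ attaches a new path labeled
$w$ from $p$ to $q$.  If $p\ne q$, the \textit{identification} of $p$
and $q$ merges these two vertices and keeps all edges distinct.

\begin{fact}\label{one more}
    If $\calB$ is obtained from $\calA$ by an expansion or an
    identification, then $b(\calB) = b(\calA)+1$ and $G(\calB) =
    \langle G(\calA), g\rangle$ for some $g\in F$.  For the expansion
    by $(q_0,w,q_0)$, one can take $g = w$.
\end{fact}

\begin{proof}
The value of $b(\calB)$ is immediate.  For an expansion, apply
Fact~\ref{subgraph}; if $p=q=q_0$, the one new path $c_e$ is the
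attached path or its reverse.  Identifying $p$ and $q$ produces the
same labels of closed paths as joining $p$ to $q$ by an edge labeled
by the empty word, and the proof of Fact~\ref{subgraph} is unaffected
by the presence of such an edge.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Reduced graphs}

There are two kinds of \textit{elementary reductions}.  A
\textit{fold} takes distinct oriented edges $s\xrightarrow{a}p$ and
$s\xrightarrow{a}q$ with $a\in\tilde A$, merges the two underlying
edges, and merges $p$ with $q$ if $p\ne q$.  A \textit{pruning}
deletes a vertex of degree one other than $q_0$, together with its
edge.  Either one lowers the number of edges by one and the number of
vertices by at most one.  Therefore
\begin{equation}\label{monotone}
    \text{an elementary reduction never increases $b$.}
\end{equation}
A graph is \textit{reduced} if it admits no elementary reduction.  To
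\textit{reduce} a graph is to apply elementary reductions, in any
order, until it is reduced.  We use the following classical results of
Stallings \cite{Stallings}; see \cite{KM} for an account in terms of
labeled graphs.

\begin{fact}\label{stallings}
    \leavevmode
    \begin{itemize}
        \item[(a)] Elementary reductions do not change $G(\calA)$.
        \item[(b)] For each subgroup $H$ there is, up to isomorphism,
        exactly one reduced graph $\Gamma(H)$ with $G(\Gamma(H)) = H$.
        It satisfies $b(\Gamma(H)) = \rank(H)$.
        \item[(c)] Every reduced word in $H$ labels a closed path at
        $q_0$ in $\Gamma(H)$.  If $H\le K$, there is exactly one
        morphism from $\Gamma(H)$ to $\Gamma(K)$.
    \end{itemize}
\end{fact}

In particular, reducing $\calA$ always yields $\Gamma(G(\calA))$.
Statement (c) will be needed only for the consequences of the main
theorem.

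Let $\calA$ and $\calB$ be reduced graphs.  Following \cite{SW}, we
speak of an \textit{i-step} $\calA\istep\calB$ if $\calB$ results from
identifying two vertices of $\calA$ and reducing.  We speak of a
\textit{reduced expansion} if $\calB$ results from expanding $\calA$
and reducing, and moreover $\calA$ embeds in $\calB$.  By
Facts~\ref{one more} and~\ref{stallings}(a),
\begin{equation}\label{step}
    \text{a step of either kind adjoins one element to the subgroup,}
\end{equation}
that is, $G(\calB) = \langle G(\calA),g\rangle$ for some $g\in F$.

\begin{rmrk}
    Our reduced graphs are the reduced inverse automata of \cite{SW}.
    In that paper, parallel edges with equal labels are merged as soon
    as they appear.  Such a merger is a fold, so the two conventions
    define the same i-steps and the same reduced expansions.
\end{rmrk}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{On the earlier proofs and related arguments}

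Silva and Weil first show, by comparing prefixes and suffixes, that
adjoining a generator amounts to an i-step or a reduced expansion.
They give each step a cost and well-order the sequences of costs.
Their central result \cite[Prop.~2.6]{SW} replaces a reduced expansion
followed by an i-step with a cheaper sequence.  It has three cases,
according to the position of the identified vertices.  Puder
\cite[Thm~1.1]{Puder} treats the situation where $\Gamma(K)$ is a
quotient of $\Gamma(H)$.  He chooses complementary generators whose
sequence of \textit{handle numbers} is lexicographically least, and
also distinguishes three cases.  His result was extended to
disconnected graphs by Hanany and Puder \cite[Thm~5.4]{HP}.  Delgado
and Silva \cite{DS} use identifications to study how many elements
must be added to $H$ to generate $F$.  A related criterion for
primitive sets is due to Clifford and Goldstein \cite[Thm~4.4]{CG} (we
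quote it from \cite{Kapovich}, and have not compared its proof with
ours).

Our argument has two antecedents.  For a free factor of corank one in
$F$, Bestvina and Bridson \cite[Sec.~2]{BB} attach the missing
generator as a loop and fold it in until two vertices meet.  With
several loops, which may fold onto one another, one can no longer say
which generator has been used up.  We count cycles instead, and this
device is found in the work of Feighn and Handel \cite{FH} on the
coherence of mapping tori.  They fold a graph together with a
subgraph, and observe that the difference of their ranks drops when a
fold merges two vertices, but no two edges, of the subgraph.  The
point of the present paper is that this observation, made at a single
fold, does the work of the costs, the well-order and the exchange of
steps.  No result of the papers discussed in this subsection is used
in our proofs.

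%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A look at the first fold that destroys an embedding}

The following statement is the heart of the paper.  It does not assume
that $H$ is a free factor of $K$.

\begin{prpstn}\label{key}
    Let $K$ be generated by $H$ and $d$ further elements.  If
    $\Gamma(H)$ does not embed in $\Gamma(K)$, then there is an i-step
    $\Gamma(H)\istep\Gamma(H')$ such that $K$ is generated by $H'$ and
    fewer than $d$ further elements.
\end{prpstn}

\begin{proof}
Let $\calA_0$ be obtained from $\Gamma(H)$ by an expansion by
$(q_0,w,q_0)$ for each non-trivial $w$ among the $d$ elements.  Reduce
it, one elementary reduction at a time, through graphs
$\calA_0,\calA_1,\ldots,\calA_m = \Gamma(K)$.  By Facts~\ref{one more}
and~\ref{stallings} and by \eqref{monotone}, we have for every $j$
$$G(\calA_j) = K \qquad\text{and}\qquad b(\calA_j)\le \rank(H)+d.$$

Let $j$ be least such that $\Gamma(H)$ does not embed in $\calA_j$.
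Then $j\ge1$, and we regard $\Gamma(H)$ as a subgraph of
$\calA_{j-1}$.  Since $\Gamma(H)$ is reduced, a pruning of
$\calA_{j-1}$ cannot delete any part of it, and a fold cannot merge
two of its edges.  So the passage to $\calA_j$ is a fold which merges
two distinct vertices $p,q$ of $\Gamma(H)$.  This fold merges no other
vertices, and hence the image $\calB$ of $\Gamma(H)$ in $\calA_j$ is
exactly the graph obtained from $\Gamma(H)$ by identifying $p$ and
$q$.

Let $H' = G(\calB)$.  Then $\Gamma(H)\istep\Gamma(H')$ and $b(\calB) =
\rank(H)+1$.  By Fact~\ref{subgraph}, $K$ is generated by $H'$ and
$b(\calA_j) - b(\calB)\le d-1$ further elements.
\end{proof}

\begin{rmrk}
    The i-step need not come from any one of the given generators.
    Let $H = \langle ab\rangle$ and $K = \langle H, c, cac\rangle =
    F(a,b,c)$.  Adjoining only $c$, or only $cac$, is a reduced
    expansion.  When both are attached, two folds turn the path
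    labeled $cac$ into a loop labeled $a$ at $q_0$, and a third merges
    the two vertices of $\Gamma(H)$.  Here $H' = \langle a,b\rangle$
    and $K = \langle H',c\rangle$.
\end{rmrk}

Once an embedding is reached, a spanning tree supplies the remaining
steps.  This is routine, and we include the verification for
completeness.

\begin{prpstn}\label{embedded}
    If $\Gamma(L)$ embeds in $\Gamma(K)$, then a sequence of $k =
    \rank(K)-\rank(L)$ reduced expansions leads from $\Gamma(L)$ to
    $\Gamma(K)$.
\end{prpstn}

\begin{proof}
Regard $\Gamma(L)$ as a subgraph of $\Gamma(K)$, and extend one of its
spanning trees to a spanning tree $T$ of $\Gamma(K)$.  Exactly $k$
edges $e_1,\ldots,e_k$ lie outside both $T$ and $\Gamma(L)$.  For
$0\le i\le k$, let $\calB_i$ be the union of $\Gamma(L)$ and the paths
$c_{e_1},\ldots,c_{e_i}$.  It admits no fold because it lies in
$\Gamma(K)$, and no pruning because $\Gamma(L)$ is reduced and these
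paths do not backtrack.  Since $T\cap\calB_i$ is a spanning tree of
$\calB_i$, we get
$$\calB_i = \Gamma(\langle L, w_{e_1},\ldots,w_{e_i}\rangle),$$
and in particular $\calB_k = \Gamma(K)$.  Thus expanding $\calB_{i-1}$
by $(q_0,w_{e_i},q_0)$ and reducing yields $\calB_i$, in which
$\calB_{i-1}$ embeds.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Recognizing free factors}\label{deciding}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{The characterization of Silva and Weil}

We can now prove \cite[Thm~3.1]{SW}.

\begin{thrm}\label{main}
    Let $H$ and $K$ be finitely generated subgroups of $F(A)$, with $d
    = \rank(K)-\rank(H)\ge0$.  Then $H\leff K$ if and only if, for
    some $d'\le d$, one can pass from $\Gamma(H)$ to $\Gamma(K)$ by
    $d'$ i-steps and then $d-d'$ reduced expansions.
\end{thrm}

\begin{proof}
If such a sequence exists, then $K$ is generated by $H$ and $d$
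further elements by \eqref{step}, and $H\leff K$ by Fact~\ref{hopf}.

Conversely, let $H\leff K$, so that $K$ is generated by $H$ and $d$
further elements.  Apply Proposition~\ref{key} for as long as the
current graph does not embed in $\Gamma(K)$.  The number of further
elements drops each time.  So after $d'\le d$ i-steps we reach a graph
$\Gamma(L)$ that embeds in $\Gamma(K)$, and $K$ is generated by $L$
and at most $d-d'$ further elements.  By \eqref{step} we have
$\rank(L)\le\rank(H)+d'$, whence
$$\rank(K)\le\rank(L)+d-d'\le\rank(H)+d = \rank(K).$$
Thus $\rank(K)-\rank(L) = d-d'$, and Proposition~\ref{embedded}
provides the reduced expansions.
\end{proof}

The algorithms use the theorem in the next two forms
\cite[Cors~3.2 and~3.4]{SW}.

\begin{crllr}\label{HK}
    With $H$, $K$ and $d$ as in Theorem~\ref{main}, $H\leff K$ if and
    only if some sequence of $d'\le d$ i-steps leads from $\Gamma(H)$
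    to a graph $\calB$ which embeds in $\Gamma(K)$ and satisfies
    $b(\calB) = \rank(H)+d'$.
\end{crllr}

\begin{proof}
If $H\leff K$, take the graph $\Gamma(L)$ of the preceding proof.  The
converse follows from Proposition~\ref{embedded} and
Theorem~\ref{main}.
\end{proof}

\begin{crllr}\label{HF}
    Let $A_0$ be the set of labels of the edges of $\Gamma(H)$, and
    let $d = |A_0|-\rank(H)$.  Then $H\leff F$ if and only if $d\ge0$
    and some sequence of $d$ i-steps leads from $\Gamma(H)$ to a graph
    with one vertex.
\end{crllr}

\begin{proof}
The reduced graphs that embed in $\Gamma(F)$ are those with one
vertex, namely the $\Gamma(F(B))$ with $B\subseteq A$.  Suppose that
i-steps lead from $\Gamma(H)$ to such a graph.  Then $B\subseteq A_0$,
since i-steps create no labels.  Also $H\le F(B)$, so $A_0\subseteq B$
by Fact~\ref{stallings}(c).  The condition on $b(\calB)$ in
Corollary~\ref{HK}, with $K=F$, therefore reads $d' = |A_0|-\rank(H)$.
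\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Testing whether $H\leff F$}

The algorithms below are those of \cite{SW}, and we check their cost.
Let $H$ be given by non-empty reduced words of total length $\ell$,
where we may assume $\ell\ge2$, and let $r = |A|$.  We count
elementary operations, with random access, on letters and on integers
of $O(\log\ell)$ bits.  Each takes constant time in the \textit{unit
cost} model, and time $O(\log(\ell r))$ in the \textit{bit cost}
model.  The letters occurring in the input are first renamed as
integers at most $\ell$, in $O(\ell^2)$ operations.

In a graph with at most $\ell$ edges, one can find and perform an
elementary reduction in $O(\ell)$ operations, by bucket sorting the
oriented edges according to origin and label.  Such a graph is
therefore reduced in $O(\ell^2)$ operations.  This covers the
computation of $\Gamma(H)$, from one closed path per generator, and
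that of every later i-step.  From $\Gamma(H)$ we read $\rank(H)$ and
the set $A_0$, which by Fact~\ref{stallings}(c) consists of the
letters occurring in the generators.  If $d = |A_0|-\rank(H)$ is
negative, we answer no at this point.

Otherwise we run depth first through the sequences of at most $d$
i-steps from $\Gamma(H)$, and apply Corollary~\ref{HF}.  Every graph
met has at most $\ell$ edges and $\ell$ vertices, so the number of
sequences is at most
$$\sum_{j=0}^{d}(\ell^2/2)^j\le 2\ell^{2d}.$$
Each non-empty sequence extends a shorter one by a single i-step, at a
cost of $O(\ell^2)$ operations.  We have thus proved
\cite[Thms~3.5 and~3.8]{SW}.

\begin{thrm}
    Let $H$ be generated by reduced words of total length $\ell$ in a
    free group $F(A)$ of rank $r$.  Let $A_0$ be the set of letters of
    $A$ that they involve, and let $d = \max(0,|A_0|-\rank(H))$.
    Whether $H\leff F(A)$ can be decided in time $O(\ell^{2d+2})$ in
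    the unit cost model, and $O(\ell^{2d+2}\log(\ell r))$ in the bit
    cost model.
\end{thrm}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Testing whether $H\leff K$}

Now let $\ell$ be the total length of the generators of $H$ and $K$.
We compute $\Gamma(H)$ and $\Gamma(K)$, and answer no if
$\rank(K)<\rank(H)$.  Otherwise we conduct the same search, to depth
$\rank(K)-\rank(H)$, and test each graph $\calB$ met against
Corollary~\ref{HK}.  To see whether $\calB$ embeds in $\Gamma(K)$, we
traverse it from $q_0$.  Since $\Gamma(K)$ is reduced, each successive
edge has at most one possible image, which one scan of $\Gamma(K)$
finds.  It remains to check that these images exist, agree at the
vertices, and define an injective map.  The whole test takes
$O(\ell^2)$ operations, and we obtain \cite[Cor.~3.9]{SW}.

\begin{crllr}
    Let $H$ and $K$ be given by generators of total length $\ell$ in a
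    free group of rank $r$, and let $d = \max(0,\rank(K)-\rank(H))$.
    Whether $H\leff K$ can be decided in time $O(\ell^{2d+2}\log(\ell
    r))$ in the bit cost model.
\end{crllr}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Complementary generators of a quotient}

Because Proposition~\ref{key} makes no assumption on ranks, it also
yields Puder's form of the criterion, together with his count of
complementary generators \cite{Puder}.

\begin{prpstn}
    Let $H\le K$, and suppose that the morphism from $\Gamma(H)$ to
    $\Gamma(K)$ is onto.  Then the least number of i-steps leading
    from $\Gamma(H)$ to $\Gamma(K)$ is the least $n$ such that $K$ is
    generated by $H$ and $n$ further elements.  It equals
    $\rank(K)-\rank(H)$ if and only if $H\leff K$.
\end{prpstn}

\begin{proof}
By \eqref{step}, at least $n$ i-steps are needed.  By repeated use of
Proposition~\ref{key}, at most $n$ i-steps lead to a graph $\Gamma(L)$
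that embeds in $\Gamma(K)$, with $H\le L$.  By
Fact~\ref{stallings}(c), the morphism from $\Gamma(H)$ onto
$\Gamma(K)$ factors through this embedding, which is therefore an
isomorphism.  The last assertion follows from Fact~\ref{hopf}, since
$n\ge\rank(K)-\rank(H)$ in all cases.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
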